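\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\crit}{2^\sharp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Stability and resonance for Paneitz equations]
{Stability and resonance for fourth order Paneitz equations with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the stable critical Paneitz equations with positive Green's function on arbitrary closed manifolds of dimension $n\ge5$. When $n\ne5,8$, stability holds if and only if zero is a regular value of the difference between the trace of the second order coefficient and that of the geometric operator. Dimensions five and eight have their own explicit criteria. This removes conformal flatness from a theorem of Hebey and Robert and replaces its hypotheses by necessary and sufficient ones. Below the geometric threshold we obtain a priori estimates without any bound on the energy and, when $n\ge7$, without any sign condition on the Green's function.
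\end{abstract}

\maketitle

The operator of Paneitz \cite{Pan} and Branson \cite{Bra} governs the conformal deformations of the $Q$-curvature. On a smooth closed connected Riemannian manifold $(M,g)$ of dimension $n\ge5$ it is given by $\Delta_g^2u-\dv_g(A_gdu)+\frac{n-4}{2}Q_gu$, where $\Delta_g=-\dv_g\nabla$ and
$$A_g=\frac{(n-2)^2+4}{2(n-1)(n-2)}S_gg-\frac{4}{n-2}Rc_g .$$
Here $Rc_g$ and $S_g$ are the Ricci and scalar curvatures. We set
$$\tau_g=\frac1n\Tr_g(A_g)=\frac{n^2-2n-4}{2n(n-1)}S_g .$$
Einstein metrics lead to equations with constant coefficients,
\begin{equation}\label{Const}
\Delta_g^2u+b\Delta_gu+cu=u^{\crit-1},\qquad \crit=\frac{2n}{n-4},
\end{equation}
in which we always take $b,c>0$. Improving on Hebey, Robert and Wen \cite{HRW}, Hebey and Robert \cite{HR} proved that $H^2$-bounded sequences of positive solutions of \eqref{Const} cannot blow up, even when $b$ and $c$ are perturbed, provided that $g$ is locally conformally flat, $c<b^2/4$, and one of the following holds: $n=5$ and the mass is positive; $n=6$ and $b$ lies outside the interval spanned by the eigenvalues of $A_g$; $n=8$ and $b<\min\tau_g$; $n=7$ or $n\ge9$ and $b\notin\tau_g(M)$. They left open the case of general metrics.

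\medskip We work with arbitrary metrics and allow variable coefficients. Let $\cP$ be the set of coercive operators $P=\Delta_g^2-\dv_g(A\,d\,\cdot)+a$, where $A$ is a smooth symmetric $(2,0)$-tensor field and $a$ is a smooth function. We give $\cP$ the $C^\infty$-topology of the coefficients. Let $\cP^+$ consist of those $P\in\cP$ whose Green's function $G$ is positive. The operator in \eqref{Const} is in $\cP$. It is in $\cP^+$ when $c\le b^2/4$, being then a product of two coercive second order operators. By a solution of
\begin{equation}\label{Eq}
Pu=u^{\crit-1}
\end{equation}
we mean a nonnegative $C^4$ solution.

\begin{defi}\label{DefStab}
Equation \eqref{Eq} is \emph{stable} if, whenever $P_\alpha\to P$ in $\cP$, every $H^2$-bounded sequence of solutions of
\begin{equation}\label{Pert}
P_\alpha u_\alpha=u_\alpha^{\crit-1}
\end{equation}
has a subsequence which converges in $C^4(M)$.
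\end{defi}

By coercivity, $C^4$-limits of nontrivial solutions are nontrivial, and they are positive if $P\in\cP^+$. So this notion implies the one in \cite{HR}, where only constant perturbations are allowed. We address two questions.

\medskip\noindent{\bf Questions:} (Q1) {\it which equations \eqref{Eq} are stable?}

\noindent(Q2) {\it when can the bound on the energy be dropped?}

\medskip Let $d$ be the distance of $g$, and $\omega_k$ be the volume of the unit $k$-sphere. We attach to $P$ the smooth function $W=W_P$ given by
$$W=\frac1n\Tr_g(A_g-A)\ \hbox{ if }n\ge6,\qquad W(x)=\lim_{y\to x}\Bigl(G(x,y)-\frac{1}{6\omega_4d(x,y)}\Bigr)\ \hbox{ if }n=5 .$$
Thus $W$ is the mass when $n=5$, and $W=\tau_g-b$ for \eqref{Const} when $n\ge6$. When $n=5$ we also define, for distinct points $y_1,\dots,y_N$ and positive numbers $t_1,\dots,t_N$,
$$\Phi_P(y,t)=\sum_{l=1}^NW(y_l)t_l^2+\sum_{l\ne l'}G(y_l,y_{l'})t_lt_{l'} .$$

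\begin{defi}\label{DefRes}
The operator $P$ is \emph{resonant} if

(i) $n=5$ and $\Phi_P$ has a critical point for some $N\ge1$, or

(ii) $n=8$ and $0$ is a critical value of $W+\sqrt{15/8}\,u_0$ for some solution $u_0$ of \eqref{Eq}, possibly $u_0\equiv0$, or

(iii) $n=6,7$ or $n\ge9$, and $0$ is a critical value of $W$.
\end{defi}

Our main result answers (Q1).

\begin{thm}\label{Main}
Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\ge5$, and $P\in\cP^+$. Then \eqref{Eq} is stable if and only if $P$ is not resonant. When $n\ge8$, nonresonance implies stability for every $P\in\cP$.
\end{thm}

Each of the four conditions of \cite{HR} implies nonresonance, so the theorem of Hebey and Robert holds on every closed manifold. Theorem \ref{Main} is stronger already for conformally flat metrics, since $W$ may now change sign. The proof also extends to all metrics the result of \cite{HR} that blowing-up sequences converge weakly to zero when $n=5,6,7$ (Proposition \ref{Inter}). Our second theorem concerns constant coefficients. The blow-up in it is produced by moving $b$ alone.

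\begin{thm}\label{ConstThm}
Let $(M,g)$ be as in Theorem \ref{Main}, $b>0$ and $0<c\le b^2/4$.

(i) If $n\ge6$, $n\ne8$, then \eqref{Const} is stable unless $b$ is a critical value of $\tau_g$. In particular it is stable for all $b$ outside a compact set of measure zero. If $n=5$, then for each $b$ it is stable for almost every $c\in(0,b^2/4]$.

(ii) Let $n\ge6$ and $b=\tau_g(x_0)$, where $x_0$ is a nondegenerate critical point or a global extremum point of $S_g$. Then there exist $b_\alpha\to b$ and positive solutions $u_\alpha$ of \eqref{Const} with coefficients $(b_\alpha,c)$ which are bounded in $H^2$ and satisfy $\max u_\alpha\to+\infty$.

(iii) The conclusion of (ii) also holds if $n=8$, $b=\tau_g(x_0)+\sqrt{15c/8}$ for a nondegenerate critical point $x_0$ of $S_g$, and $\Delta_g^2+b\Delta_g-2c$ is invertible.
\end{thm}

Hence, if $n\ne5,8$ and $S_g$ is either a Morse function or a constant, stability in the exact sense of \cite{HR} holds if and only if $b$ avoids the finitely many critical values of $\tau_g$. At the degenerate nonextremal critical values of a general metric, we obtain instability only through nonconstant perturbations. Our third theorem concerns (Q2).

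\begin{thm}\label{Bound}
Let $(M,g)$ be as in Theorem \ref{Main} and $P_\alpha\to P$ in $\cP$. If $n=5,6$, assume that $P\in\cP^+$. Then every sequence of solutions of \eqref{Pert}, with no assumption on its energy, is locally uniformly bounded in the open set $\{W>0\}$. If $W>0$ in $M$, it has a subsequence which converges in $C^4(M)$.
\end{thm}

For instance, the set of all solutions of \eqref{Const} is compact when $n\ge7$, $b<\min\tau_g$, and $c>0$ is arbitrary. By Theorem \ref{ConstThm}(ii), Theorem \ref{Bound} does not extend to $b=\min\tau_g$.

\medskip The closest recent work is due to Robert. In \cite{Rob1} he obtained, for operators of any order on any closed manifold, the obstructions to blow-up with a \emph{single} bubble that come from dilations. For positive bubbles and order four they amount to the vanishing of $W$, or of $W+\sqrt{15/8}\,u_0$, at the blow-up point. In \cite{Rob2} he proved pointwise bounds for any number of bubbles. Carletti and Premoselli \cite{CP} proved bounded energy compactness for sign-changing solutions in Euclidean domains, in large dimensions, under a sign condition on the lower order terms. The geometric equation, for which $W\equiv0$ when $n\ge6$, is treated by Li and Xiong \cite{LX} and Gong, Kim and Wei \cite{GKW}. Blow-up for other perturbations of Paneitz equations was constructed by Pistoia and Vaira \cite{PV} and Bakri and Cast\'eras \cite{BC}.

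In the second order case, the models are the stability theorem of Druet \cite{Dru1} and the a priori bounds of Li and Zhu \cite{LZ} and Druet \cite{Dru2}. The condition on the gradient, and the use of the potential as a free parameter, appear for single bubbles in Robert and V\'etois \cite{RV}. Functions like $\Phi_P$ go back to Bahri, Li and Rey \cite{BLR}.

As in \cite{LX}, we work with the integral form of the equation. The main difficulty in Theorem \ref{Main} is to prove that $dW$ vanishes at a blow-up point when clusters and towers are present, since a general metric has no conformal Killing field with which to translate a cluster. We use the Pohozaev identity for arbitrary vector fields, and show by induction on the scales that the error made at each bubble is controlled by the interactions (Lemma \ref{Stress}).

\medskip Sections \ref{SecPt}, \ref{SecTr} and \ref{SecInt} contain the pointwise, trace and interaction estimates. The two halves of Theorem \ref{Main} are proved in Sections \ref{SecNon} and \ref{SecRes}. Theorems \ref{ConstThm} and \ref{Bound} are proved in Sections \ref{SecConst} and \ref{SecBound}.

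\section{Pointwise estimates}\label{SecPt}

We set $m=\frac{n-4}{2}$ and $p=\crit-1$, so that $\crit=n/m$ and $mp=m+4$. We fix $\delta_0>0$ small in terms of $g$, and a smooth cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Integrals over $M$ are taken with respect to $dv_g$, and $J_\xi(z)=1-\frac16Rc_g(z,z)+O(|z|^3)$ is the volume density in normal coordinates at $\xi$.

We consider $P_\alpha\to P$ in $\cP$, pass to subsequences freely, and mostly omit the index $\alpha$. Constants in $\lesssim$ and $\asymp$ are independent of $\alpha$. In the estimates, $G$ denotes both the inverse of $P_\alpha$ and its kernel.

\begin{lem}\label{Green}
Let $\gamma^{-1}=2(n-2)(n-4)\omega_{n-1}$. For $z\in T_xM$ with $0<|z|\le4\delta_0$,
\begin{equation}\label{GreenExp}
G(x,\exp_xz)=\gamma|z|^{4-n}+q_x(z)+\varrho(x,z),\qquad |\nabla_x^i\nabla_z^j\varrho|\le C_{ij}\bigl(1+|z|^{\frac{13}{2}-n-j}\bigr),
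\end{equation}
where $\nabla_x$ is the horizontal derivative. Here $q_x(z)$ is $|z|^{4-n}$ times a quadratic form in $z$, plus a multiple of $\log|z|$ if $n=6$. It is a universal, linear, $O(n)$-equivariant function of $(Rc_g(x),A(x))$. Its value for $(Rc_g,A)=(0,g)$ is $-\ell(|z|)$, where
$$\ell(r)=\frac{\gamma\, r^{6-n}}{4(n-6)}\ \hbox{ if }n\ne6,\qquad \ell(r)=\frac\gamma4\log\frac1r\ \hbox{ if }n=6 .$$
The bounds are locally uniform in $\cP$. They also hold for the derivatives of $\varrho$ along smooth families of operators.
\end{lem}

\begin{proof}
Let $\Delta$ be the Euclidean Laplacian and $r=|z|$. On radial functions, $\Delta_g=\Delta-(\partial_r\log J_x)\partial_r$. Therefore
$$P(\gamma r^{4-n})=\delta_x+r^{-n}H_x(z,z)+O(r^{3-n}),$$
where the quadratic form $H_x$ is linear and equivariant in $(Rc_g,A)$, and equals $2(n-4)\gamma r^2$ for $(Rc_g,A)=(0,g)$. We have $\Delta^2\ell=2(n-4)\gamma r^{2-n}$ and, for trace-free $H$,
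$$\Delta^2\bigl(r^{4-n}H(z,z)\bigr)=24(n-2)(n-4)r^{-n}H(z,z).$$
This gives $q_x$ of the stated form with $\Delta^2q_x=-r^{-n}H_x(z,z)$.

Let $E(x,\exp_xz)=\chi(r/4\delta_0)(\gamma r^{4-n}+q_x(z))$. Then $PE(x,\cdot)=\delta_x+R(x,\cdot)$, where $\nabla_x^i\nabla_z^jR=O(r^{3-n-j})$. So $R$ is the kernel of a pseudodifferential operator of order $-3$, and $E-G=R\circ G$ has order $-7$. The bounds on $\varrho$ are the usual kernel estimates for operators of order at most $-13/2$, see \cite[Chapter 18]{Hor}. The construction is smooth in the coefficients.
\end{proof}

In particular $\cP^+$ is open in $\cP$, the mass $\varrho(x,0)$ is smooth when $n=5$, and
\begin{equation}\label{GreenBounds}
|G|+d|\nabla G|\lesssim d^{4-n},\qquad G\ge C^{-1}d^{4-n}-C,\qquad \Delta_gG(\cdot,y)\ge-C .
\end{equation}

Let $U(z)=\bigl(1+|z|^2/\sqrt{n(n-4)(n^2-4)}\bigr)^{-m}$ and $I=\int_{\R^n}U^p$. By Lin \cite{Lin}, $U$ is, up to translations and dilations, the only positive solution of $\Delta^2U=U^p$ in $\R^n$. We set
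$$U_{\xi,\mu}(x)=\mu^{-m}U\bigl(d(\xi,x)/\mu\bigr),\qquad \cR f(x)=\int_Md(x,\cdot)^{4-n}f .$$
Since $U^p$ decays like $|z|^{-n-4}$, direct integration gives
\begin{equation}\label{Bubble}
\begin{gathered}
\cR(U_{\xi,\mu}^p)\lesssim U_{\xi,\mu},\qquad \int_Md(x,\cdot)^{3-n}U_{\xi,\mu}^p\lesssim\frac{U_{\xi,\mu}(x)}{\mu+d(\xi,x)},\\
\int_M\bigl(\mu+d(\xi,\cdot)\bigr)U_{\xi,\mu}^p\lesssim\mu^{m+1},\qquad \int_{M\setminus B_\xi(r)}U_{\xi,\mu}^{\crit}\lesssim(\mu/r)^n .
\end{gathered}
\end{equation}
We say that a sequence $f$ \emph{concentrates at} $(\xi,\mu)$ if $\mu\to0$, $|f|\lesssim U_{\xi,\mu}^p$, and $\mu^{m+4}f(\exp_\xi(\mu\,\cdot))\to U^p$ locally in measure. In that case $\int f=(I+o(1))\mu^m$.

Let $u=u_\alpha$ be an $H^2$-bounded sequence of solutions of \eqref{Pert}. We use the Struwe decomposition of \cite{HR0}, see Mazumdar \cite{Maz2} for variable coefficients. It provides a solution $u_\infty$ of \eqref{Eq}, an integer $k\ge0$, converging points $x_i$, and scales $\mu_1\ge\dots\ge\mu_k$ tending to zero, such that
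\begin{equation}\label{Dec}
\Bigl\|u-u_\infty-\sum_{i=1}^kU_i\Bigr\|_{L^{\crit}}\to0,\qquad \frac{(\mu_i+\mu_j+d(x_i,x_j))^2}{\mu_i\mu_j}\to+\infty\quad(i\ne j),
\end{equation}
where $U_i=U_{x_i,\mu_i}$. (If the second relation failed, a rescaled limit of $u$ would be a sum of several bubbles, and such a sum does not solve $\Delta^2U=U^p$.) If $k\ge1$ we set $\mu=\mu_1$ and let $U_0$ be the constant $\|u_\infty\|_{L^\infty}+\mu^m$. If $k=0$ we let $U_0=1$.

We call a splitting $F=\sum_{i=0}^kf_i$ \emph{admissible} if $f_i$ concentrates at $(x_i,\mu_i)$ for $i\ge1$, $|f_0|\lesssim U_0^p$, and $f_0\to u_\infty^p$ in measure. Then $Gf_0\to u_\infty$ in $C^1(M)$.

For exact solutions, the following bound is due to Robert \cite{Rob2}, and to Druet, Hebey and Robert \cite{DHR} at order two. We also need it for approximate solutions, and give a short proof by interpolation in the spirit of Jannelli and Solimini \cite{JS}.

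\begin{prop}\label{Pt}
Let $u\in C^4(M)$ be a sequence of functions, of any sign, satisfying \eqref{Dec} and $|P_\alpha u-u_+^p|\le o(1)\sum_{i\ge1}U_i^p$. Then $|u|\lesssim\sum_{i=0}^kU_i$, and $F=P_\alpha u$ has an admissible splitting, with $f_i\ge0$ if $F\ge0$.
\end{prop}

\begin{proof}
We claim that if $0\le\phi\le\Lambda U_i$ and $\eta=\|\phi\|_{L^{\crit}}$, then
\begin{equation}\label{Interp}
\cR(\phi^p)\lesssim\eta^{p-1}\Lambda U_i ,
\end{equation}
uniformly in $\Lambda$. For any $t,\rho>0$, splitting at distance $\rho$ and using H\"older's inequality,
$$\cR(\phi^p{\bf 1}_{\{\phi\le t\}})\lesssim t^p\rho^4+\eta^p\rho^{-m}.$$
The choice $\rho^m=\eta/t$ makes this $O(\eta^{p-1}t)$, which proves the claim for $i=0$. Let $i\ge1$ and $s=\Lambda\mu_i^m$. Since $\phi\lesssim s\,d(x_i,\cdot)^{-2m}$, we get in the same way $\int\phi^p\lesssim\eta^p\rho^m+s^p\rho^{-4}$, and so $\int\phi^p\lesssim\eta^{p-1}s$. Given $x$, take $t=C\Lambda U_i(x)$ with $C$ large and fixed. On $\{\phi>t\}$ we then have $d(x,\cdot)\gtrsim\mu_i+d(x_i,x)$, so this set contributes $O(\eta^{p-1}\Lambda U_i(x))$ to $\cR(\phi^p)(x)$. This proves \eqref{Interp}.

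Let $\Sigma=\sum_{i\ge0}U_i$, $\Lambda=\max_M|u|/\Sigma$ and $\phi=|u|{\bf 1}_{\{|u|>2\Sigma\}}$. By \eqref{Dec}, $\|\phi\|_{L^{\crit}}\to0$. Also $\phi\le\sum_i\min(\phi,\Lambda U_i)$. Green's formula, \eqref{Bubble} and \eqref{Interp} give
$$|u|\lesssim\cR(\Sigma^p)+\cR(\phi^p)\lesssim(1+o(1)\Lambda)\Sigma .$$
Hence $\Lambda\lesssim1$. By \eqref{Dec}, the functions $f_i=FU_i^p/\sum_{j\ge0}U_j^p$ form an admissible splitting.
\end{proof}

\section{Trace estimates}\label{SecTr}

For a $C^1$ vector field $X$ we set $T_Xu=du(X)+\frac mn(\dv_gX)u$ and
$$\cK_X(f,f')=\int_MfT_X(Gf')+\int_Mf'T_X(Gf).$$
This symmetric bilinear form has kernel $K_X(x,y)=(T_X^x+T_X^y)G(x,y)$. Since $u_+^pT_Xu=\frac mn\dv_g(u_+^{\crit}X)$, any $u\in C^4(M)$ satisfies the Pohozaev identity
\begin{equation}\label{Poh}
\cK_X(F,F)=2\int_M(F-u_+^p)T_Xu,\qquad F=P_\alpha u .
\end{equation}
For solutions of \eqref{Pert} the right hand side is zero.

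\begin{lem}\label{Kernel}
We have $|K_X|\lesssim\|X\|_{C^1}d^{4-n}$. More precisely, if $d=d(x,y)\le\delta_0$, $\lambda\in\R$, and $\omega$ is the maximum of $|\nabla X-\lambda\,\mathrm{Id}|$ on the segment from $x$ to $y$, then
$$|K_X(x,y)|\lesssim d^{4-n}\bigl(\omega+d|\lambda|+d\|X\|_{C^0}\bigr).$$
\end{lem}

\begin{proof}
By the first variation formula, $(X^x+X^y)d=(\lambda+O(\omega))d$. Also $\dv_gX=n\lambda+O(\omega)$ at $x$ and $y$. So the terms in $\lambda$ cancel, and $(T_X^x+T_X^y)d^{-2m}=O(\omega d^{-2m})$. The function $h=q+\varrho$ in \eqref{GreenExp} satisfies $|h|+|\nabla_xh|+d|\nabla_zh|\lesssim d^{5-n}$. When $x$ and $y$ move along $X$, the covariant derivative of $z=\exp_x^{-1}y$ is $O(d(\omega+|\lambda|+\|X\|_{C^0}))$. The second estimate follows. Taking $\lambda=0$ gives the first, which is obvious for $d>\delta_0$.
\end{proof}

By Lemma \ref{Kernel}, \eqref{Bubble} and Young's inequality, if $|f_i|\lesssim U_i^p$, $|f_j|\lesssim U_j^p$, and $X$ is supported in $\Omega$, then
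\begin{equation}\label{Loc}
|\cK_X(f_i,f_j)|\lesssim\|X\|_{C^1}\int_\Omega\bigl(U_i^{\crit}+U_j^{\crit}\bigr).
\end{equation}

We now define approximate translations and dilations. Let $\xi\in M$, $v\in T_\xi M$ and $\lambda\in\R$. Let $\xi_t=\exp_\xi(tv)$, and identify the spaces $T_{\xi_t}M$ with $\R^n$ by a parallel orthonormal frame. We set
\begin{equation}\label{Flow}
\Theta_t(\exp_\xi z)=\exp_{\xi_t}(e^{\lambda t}z),\qquad Y_{\xi,v,\lambda}=\chi\Bigl(\frac{d(\xi,\cdot)}{\delta_0}\Bigr)\frac{d\Theta_t}{dt}\Big|_{t=0}.
\end{equation}
The field $Y=Y_{\xi,v,\lambda}$ is smooth in all its arguments and linear in $(v,\lambda)$. It satisfies $Y(\xi)=v$ and $\nabla Y(\xi)=\lambda\,\mathrm{Id}$. We let $\sigma=1$ if $n=5$, $\sigma=2$ if $n\ge6$, and
$$\theta(\mu)=\mu\ \hbox{ if }n=5,\qquad\theta(\mu)=\mu^2\log\frac1\mu\ \hbox{ if }n=6,\qquad\theta(\mu)=\mu^2\ \hbox{ if }n\ge7 .$$

\begin{prop}\label{Trace}
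There exists $\kappa=\kappa(n)>0$ such that, if $f$ concentrates at $(\xi,\mu)$ and $Y=Y_{\xi,v,\lambda}$ with $(v,\lambda)$ bounded, then
\begin{equation}\label{TraceEq}
\cK_Y(f,f)=\kappa\,\theta(\mu)\bigl(dW_\xi(v)+\sigma\lambda W(\xi)+o(1)\bigr).
\end{equation}
If $n\ge6$, then also $\int|\nabla Gf|^2=(\kappa+o(1))\theta(\mu)$. Moreover $\kappa=I^2$ if $n=5$, and $2I/\kappa=\sqrt{15/8}$ if $n=8$.
\end{prop}

\begin{proof}
By Lemma \ref{Kernel} and \eqref{Bubble}, the pairs $(x,y)$ outside $B_\xi(\delta_0)^2$ contribute $O(\mu^n)$. For $|z|,|z'|<\delta_0$ let
$$\mathcal{G}_t(z,z')=G(\exp_{\xi_t}z,\exp_{\xi_t}z')\bigl(J_{\xi_t}(z)J_{\xi_t}(z')\bigr)^{m/n}.$$
The kernel $K_Y(x,y)$ is the derivative at $t=0$ of $G(\Theta_tx,\Theta_ty)$ multiplied by the Jacobians of $\Theta_t$ at $x$ and $y$, each to the power $m/n$. The Jacobian at $\exp_\xi z$ is $e^{n\lambda t}J_{\xi_t}(e^{\lambda t}z)/J_\xi(z)$. Hence
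$$K_Y(\exp_\xi z,\exp_\xi z')\bigl(J_\xi(z)J_\xi(z')\bigr)^{m/n}=D\mathcal{G},$$
where $D=\partial_t+\lambda(z\cdot\partial_z+z'\cdot\partial_{z'}+n-4)$, evaluated at $t=0$. Let $\zeta=z'-z$ and $s=|z|+|z'|$, and note that $D|\zeta|^{4-n}=0$.

Let $x=\exp_{\xi_t}z$ and $y=\exp_{\xi_t}z'$. In the frame transported radially from $\xi_t$, we have $\exp_x^{-1}y=(\mathrm{Id}+L)\zeta$, where $L$ is smooth in $(t,z,z')$ and $L=O(s^2)$. Also
$$d(x,y)^2=|\zeta|^2-\tfrac13Rm(z,\zeta,\zeta,z)+O(s^3|\zeta|^2).$$
These expansions may be differentiated by $D$. So Lemma \ref{Green} gives
$$\mathcal{G}_t=\gamma|\zeta|^{4-n}+\mathcal{Q}_t+R_t,\qquad|DR|\lesssim s^{5/2}|\zeta|^{4-n}+1,$$
where, with all tensors taken at $\xi_t$,
$$\mathcal{Q}_t=\gamma|\zeta|^{4-n}\Bigl(\frac m3\frac{Rm(z,\zeta,\zeta,z)}{|\zeta|^2}-\frac{m}{6n}\bigl(Rc_g(z,z)+Rc_g(z',z')\bigr)\Bigr)+q_{\xi_t}(\zeta).$$
The term $DR$ contributes $O(\mu^{5/2}+\mu^{n-4})$, which is $o(\theta(\mu))$ when $n\ge6$.

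\medskip(1) {\it The case $n\ge7$.} Here $\mathcal{Q}_t$ is homogeneous of degree $6-n$, so $D\mathcal{Q}=(\partial_t+2\lambda)\mathcal{Q}=O(s^2|\zeta|^{4-n})$. By dominated convergence,
$$\mu^{-2}\cK_Y(f,f)=(\partial_t+2\lambda)\iint\mathcal{Q}_t(z,z')U^p(z)U^p(z')\,dz\,dz'+o(1).$$
The double integral is a linear $O(n)$-invariant function of $(Rm,A)$, hence a combination of $S_g$ and $\Tr_gA$. By Lemma \ref{Green} it equals $\kappa(\kappa'S_g-\frac1n\Tr_gA)(\xi_t)$, where $\kappa'=\kappa'(n)$ and
$$\kappa=\iint\ell(|\zeta|)U^p(z)U^p(z')\,dz\,dz'=\int_{\R^n}|\nabla U|^2 .$$
The last equality holds because $\ell$ is the fundamental solution of $\Delta^3$.

\medskip(2) {\it The case $n=6$.} By the same invariance, the coefficient of $\ell(|\zeta|)$ in $\mathcal{Q}_t$ is $(\kappa'S_g-\frac16\Tr_gA)(\xi_t)$. The terms of $D\mathcal{Q}$ without logarithm contribute $O(\mu^2)$. The kernel $\ell(|\zeta|)$ contributes $(\kappa+o(1))\theta(\mu)$, with $\kappa=\gamma I^2/4$.

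\medskip(3) {\it The constants.} We have proved \eqref{TraceEq} for $n\ge6$ with $\kappa'S_g$ in place of $\tau_g$. Apply it, with $v=0$ and $\lambda=1$, to the geometric operator of the round sphere and to $f=u^p$, where $u$ runs through the standard concentrating solutions. The left hand side vanishes by \eqref{Poh}. So $\kappa'=\frac{n^2-2n-4}{2n(n-1)}$, as required.

Next, $\int|\nabla Gf|^2=\int fG\Delta_gGf$, and $G\Delta_gG$ is minus the derivative of $G$ in the direction $\Delta_g$. By Lemma \ref{Green} its kernel is $\ell(d)+O(1+d^{13/2-n})$, which gives the second assertion. When $n=8$, the quotient $2I/\kappa$ is scale invariant. Computing it with the solution $\sqrt{1920}\,(1+r^2)^{-2}$ gives
$$\frac{2I}{\kappa}=\frac{2\sqrt{1920}\int_0^\infty r^7(1+r^2)^{-6}dr}{16\int_0^\infty r^9(1+r^2)^{-6}dr}=\frac{2\sqrt{1920}/40}{16/10}=\sqrt{\frac{15}{8}} .$$

\medskip(4) {\it The case $n=5$.} Now $\varrho$ and $\nabla_x\varrho$ are Lipschitz in $z$. So $\mathcal{G}_t=\gamma|\zeta|^{-1}+W(\xi_t)+R'_t$ with $|DR'|\lesssim s^2|\zeta|^{-1}$. The remainder contributes $O(\mu^2)$, and \eqref{TraceEq} holds with $\kappa=I^2$.
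\end{proof}

The next lemma separates one cluster from the rest of the configuration. It does not use the equation.

\begin{lem}\label{Cluster}
Let $F$ have an admissible splitting with $k\ge1$, and assume that $u_\infty\equiv0$ if $n\le7$. Fix $i_0\ge1$ and let $x_0=\lim x_{i_0}$. There exist an admissible splitting, a radius $\rho\gg\mu$, and a set $\cC\ni i_0$ of indices with $x_i\to x_0$ for $i\in\cC$, such that the following holds. If $(v,\lambda)$ converges, $Y=Y_{x_{i_0},v,\lambda}$ and $X=\chi(d(x_{i_0},\cdot)/\rho)Y$, then
\begin{equation}\label{ClusterEq}
\cK_X(F,F)=\sum_{i,j\in\cC}\cK_Y(f_i,f_j)+2I\bigl(dH_{x_0}(v)+m\lambda H(x_0)\bigr)\sum_{i\in\cC}\mu_i^m+o(\theta(\mu)).
\end{equation}
Here $H=u_\infty$ if $n=8$, and $H=0$ if $n\ne5,8$. If $n=5$, then $\cC=\{i:x_i\to x_0\}$ and $H=I\sum_{j\ge1,\,j\notin\cC}\mu_j^mG(\cdot,\lim x_j)$. The new splitting is nonnegative if the given one is.
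\end{lem}

\begin{proof}
If $u_\infty\equiv0$, let $\rho$ be a small constant. Otherwise $n\ge8$, and we let $\rho=\mu^\nu$, where $\nu\in(\frac27,\frac25)$ differs from all the limits of $\log d(x_{i_0},x_i)/\log\mu$. In both cases each $i\ge1$ satisfies either $d(x_{i_0},x_i)=o(\rho)$, which defines $\cC$, or $d(x_{i_0},x_i)\ge4\rho$. In both cases too,
\begin{equation}\label{Radius}
\begin{gathered}
U_0^{\crit}\rho^{n-1}+U_0^p\mu^m\rho^3=o(\theta(\mu)),\\
\mu^{n-4}\rho^{3-n}=o(\theta(\mu))\quad\hbox{if }n\ge6 .
\end{gathered}
\end{equation}
Outside $B_{x_i}(\rho/2)$ we have $U_i\lesssim U_0$ and $U_i\to0$. So we may transfer to $f_0$ the part of $f_i$ lying outside this ball. Then $X=Y$ near the support of $f_i$ for $i\in\cC$, and $X=0$ near the support of $f_j$ for the other $j\ge1$.

We expand $\cK_X(F,F)$. Pairs of indices in $\cC$ give the first sum in \eqref{ClusterEq}, and pairs of positive indices outside $\cC$ give zero. If $i\in\cC$ and $1\le j\notin\cC$, then
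$$\cK_X(f_i,f_j)=\int f_iT_Y(Gf_j)=O(\mu^{n-4}\rho^{3-n}).$$
This is negligible when $n\ge6$. When $n=5$ these pairs give the term in $H$, because $\mu_i^{-m}f_i$ and $\mu_j^{-m}f_j$ converge to Dirac masses of weight $I$.

By \eqref{Loc}, $\cK_X(f_0,f_0)=O(U_0^{\crit}\rho^{n-1})$. For $i\ge1$, \eqref{GreenBounds} gives
$$\Bigl|\int f_0T_X(Gf_i)\Bigr|\lesssim U_0^p\mu^m\sup_y\int_{B_{x_{i_0}}(2\rho)}\bigl(d(y,\cdot)^{3-n}+\rho^{-1}d(y,\cdot)^{4-n}\bigr)\lesssim U_0^p\mu^m\rho^3 .$$
Both are negligible by \eqref{Radius}. There remains $\int f_iT_Y(Gf_0)$ for $i\in\cC$. It is $O(\mu^n)$ if $u_\infty\equiv0$. Otherwise, since $Gf_0\to u_\infty$ in $C^1$, it equals
$$I\mu_i^m\bigl(du_\infty(v)+m\lambda u_\infty(x_0)\bigr)+o(\mu^m).$$
Finally, $\mu^m=\theta(\mu)$ if $n=8$, and $\mu^m=o(\theta(\mu))$ if $n\ge9$.
\end{proof}

\section{Interaction estimates}\label{SecInt}

In this section $u$ is a sequence of solutions of \eqref{Pert} satisfying \eqref{Dec} with $k\ge1$, and $u^p=\sum f_i$ is any admissible splitting with $f_i\ge0$. For $1\le i\le k$ we set
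$$\varepsilon_i=\theta(\mu_i)+\mu_i^m\sum_{0\le j<i}U_j(x_i),\qquad E_i=\sum_{j\ge i}\varepsilon_j,\qquad\rho_i=\mu_i\varepsilon_i^{-1/(n-2)},$$
and $E_{k+1}=0$. We also let $\chi_i=\chi(d(x_i,\cdot)/\rho_i)$ and $\Omega_i=\overline{B}_{x_i}(2\rho_i)$.

By \eqref{Dec}, $\varepsilon_i\to0$, so $\rho_i\gg\mu_i$. Since $\varepsilon_i\ge\mu_i^2$, we have $\rho_i\to0$. For $1\le j<i$ we have $\varepsilon_i\gtrsim\bigl(\mu_i/(\mu_j+d(x_i,x_j))\bigr)^{n-4}$, and so $\rho_i=o(\mu_j+d(x_i,x_j))$. With \eqref{Bubble} it follows that
\begin{equation}\label{Neck}
U_j+|Gf_j|+\rho_i|\nabla Gf_j|\lesssim\mu_i^{-m}\varepsilon_i\quad\hbox{in }\Omega_i,\hbox{ for }0\le j<i .
\end{equation}
Consequently, for $0\le j<i$,
\begin{equation}\label{Small}
\int_{M\setminus B_{x_i}(\rho_i)}U_i^{\crit}\lesssim\varepsilon_i^{\frac{n}{n-2}}=o(\varepsilon_i),\qquad\int_{\Omega_i}U_j^{\crit}\lesssim\varepsilon_i^{\frac{n^2}{(n-2)(n-4)}}=o(\varepsilon_i).
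\end{equation}
We also have, for $0\le j<i$,
\begin{equation}\label{Cross}
\int_MU_i^p\,\cR(U_j^p)\lesssim\int_MU_i^pU_j\lesssim\mu_i^mU_j(x_i)\le\varepsilon_i .
\end{equation}
The middle inequality is obvious if $j=0$. If $j\ge1$, it follows from \eqref{Bubble} and $U_j\lesssim\min\bigl(\mu_j^{-m},\mu_j^md(x_j,\cdot)^{4-n}\bigr)$.

\begin{lem}\label{Stress}
For any sequence $X$ of $C^1$ vector fields, any $i\ge1$ and any $0\le j\le i$,
$$|\cK_X(f_i,f_j)|\lesssim\|X\|_{C^1}E_i .$$
\end{lem}

\begin{proof}
For $j<i$ this follows from Lemma \ref{Kernel} and \eqref{Cross}. For $j=i$ we use downward induction on $i$. Let $\|X\|_{C^1}\le1$, $Y=Y_{x_i,X(x_i),0}$ and $Z=\chi_i(X-Y)$. Since $X-Y$ vanishes at $x_i$, the field $Z$ is bounded in $C^1$.

By Proposition \ref{Trace}, $\cK_Y(f_i,f_i)=O(\theta(\mu_i))$. The field $X-Y-Z$ vanishes in $B_{x_i}(\rho_i)$, so $\cK_{X-Y-Z}(f_i,f_i)=o(\varepsilon_i)$ by \eqref{Loc} and \eqref{Small}. For $Z$ we use \eqref{Poh}, which gives
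$$\cK_Z(f_i,f_i)=-\sum_{(j,l)\ne(i,i)}\cK_Z(f_j,f_l).$$
The terms with $j,l<i$ are $o(\varepsilon_i)$, by \eqref{Loc} and \eqref{Small}. Those with $j\ne l$ and $\max(j,l)\ge i$ are $O(E_i)$, by the first case. Those with $j=l>i$, which are absent when $i=k$, are $O(E_{i+1})$ by induction.
\end{proof}

\begin{prop}\label{Inter}
Assume that $n\ge8$ or $P\in\cP^+$. Then $E_1\lesssim\theta(\mu)$. In particular, $u_\infty\equiv0$ if $n=5,6,7$.
\end{prop}

\begin{proof}
Fix $i\ge1$, and let $X=\chi_iY_{x_i,0,1}$, which is bounded in $C^1$. Let $f=\sum_{j<i}f_j$. As in the last proof, $\cK_X(f_i,f_i)=O(\theta(\mu_i))+o(\varepsilon_i)$ and $\cK_X(f,f)=o(\varepsilon_i)$. So \eqref{Poh} and Lemma \ref{Stress} give
\begin{equation}\label{Balance}
|\cK_X(f_i,f)|\lesssim\theta(\mu)+E_{i+1}+o(\varepsilon_i).
\end{equation}

We now compute the left hand side. Since $|X|\lesssim d(x_i,\cdot)$, \eqref{Bubble} gives $|T_X(Gf_i)|\lesssim U_i$. Hence, by \eqref{Neck},
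$$\Bigl|\int fT_X(Gf_i)\Bigr|\lesssim(\mu_i^{-m}\varepsilon_i)^p\mu_i^m\rho_i^4=\varepsilon_i^{p-\frac{4}{n-2}}=o(\varepsilon_i).$$
Again by \eqref{Neck}, we have $T_X(Gf)=mGf(x_i)+O\bigl(\mu_i^{-m}\varepsilon_i\,d(x_i,\cdot)/\rho_i\bigr)$ in $M$. Integrating against $f_i$, we obtain
$$\cK_X(f_i,f)=mI\mu_i^m\sum_{j<i}Gf_j(x_i)+o(\varepsilon_i).$$

We claim that, for $0\le j<i$,
$$\mu_i^mGf_j(x_i)\ge C^{-1}\mu_i^mU_j(x_i)-C\theta(\mu).$$
For $j\ge1$ this follows from the lower bound on $G$ in \eqref{GreenBounds}, since $\int_{B_{x_j}(\mu_j)}f_j\asymp\int_Mf_j\asymp\mu_j^m$ and $\mu^{2m}\lesssim\theta(\mu)$. For $j=0$ it is trivial if $u_\infty\equiv0$ or $n\ge8$, because then $\mu_i^mU_0\lesssim\theta(\mu)$. In the remaining case $P\in\cP^+$, and $Gf_0\to u_\infty>0$ uniformly. This proves the claim.

Now \eqref{Balance} yields $\varepsilon_i\lesssim\theta(\mu)+E_{i+1}$, and $E_1\lesssim\theta(\mu)$ follows by downward induction. In particular $\mu^m\|u_\infty\|_{L^\infty}\lesssim\theta(\mu)$, which forces $u_\infty\equiv0$ when $n\le7$.
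\end{proof}

\section{Proof of Theorem \ref{Main} in the nonresonant case}\label{SecNon}

Assume that $n\ge8$ or $P\in\cP^+$, and let $u$ be an $H^2$-bounded sequence of solutions of \eqref{Pert}. If $k=0$ in \eqref{Dec}, then $u$ is uniformly bounded by Proposition \ref{Pt}, and a subsequence converges in $C^4$ by elliptic theory. We assume that $k\ge1$ and prove that $P$ is resonant.

Let $i_0$ be such that $\mu_{i_0}\asymp\mu$. By Proposition \ref{Inter} we may apply Lemma \ref{Cluster} to $F=u^p$. The left hand side of \eqref{ClusterEq} is zero. We evaluate the terms $\cK_Y(f_i,f_j)$ for $i,j\in\cC$.

Let first $i\ne j$. By Lemma \ref{Kernel},
$$|K_Y(x,y)|\lesssim\bigl(d(x_{i_0},x)+d(x_{i_0},y)\bigr)d(x,y)^{4-n}.$$
Given $\delta>0$, the pairs in $B_{x_{i_0}}(\delta)^2$ thus contribute $O(\delta E_1)$, by \eqref{Cross}. The other pairs contribute $O_\delta(\mu^n)$, by \eqref{Bubble}. Since $E_1\lesssim\theta(\mu)$, we get $\cK_Y(f_i,f_j)=o(\theta(\mu))$.

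Let now $i=j$, and $Y_i=Y_{x_i,Y(x_i),\lambda}$. Since $x_i$ and $x_{i_0}$ have the same limit, $\|Y-Y_i\|_{C^1}\to0$. By Lemma \ref{Stress}, $\cK_{Y-Y_i}(f_i,f_i)=o(\theta(\mu))$, while $\cK_{Y_i}(f_i,f_i)$ is given by Proposition \ref{Trace}.

We conclude that, for all $v\in T_{x_0}M$ and $\lambda\in\R$,
\begin{equation}\label{Final}
\kappa\bigl(dW(v)+\sigma\lambda W\bigr)\sum_{i\in\cC}\theta(\mu_i)+2I\bigl(dH(v)+m\lambda H\bigr)\sum_{i\in\cC}\mu_i^m=o(\theta(\mu)),
\end{equation}
where $W$, $H$ and their differentials are taken at $x_0$. Note that $\sum_{i\in\cC}\theta(\mu_i)\asymp\theta(\mu)$.

If $n\ne5,8$, then $H=0$, and \eqref{Final} shows that $W$ and $dW$ vanish at $x_0$. If $n=8$, then $\sigma=m=2$ and $\theta(\mu_i)=\mu_i^m$, and we get the same conclusion for $W+\frac{2I}{\kappa}u_\infty=W+\sqrt{15/8}\,u_\infty$.

Let $n=5$. If $i\ne j$ and $\mu_i\asymp\mu_j\asymp\mu$, then $E_1\lesssim\mu$ implies $d(x_i,x_j)\gtrsim1$. So the bubbles with $\mu_i\asymp\mu$ converge to distinct points $y_1,\dots,y_N$. Let $t_l>0$ be the corresponding limits of $(\mu_i/\mu)^{1/2}$. Dividing \eqref{Final} at $x_0=y_l$ by $I^2\mu$, we obtain in the limit
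\begin{equation}\label{Five}
t_l^2\bigl(dW(v)+\lambda W\bigr)(y_l)+2\sum_{l'\ne l}t_lt_{l'}\Bigl(v\cdot\nabla_{y_l}+\frac\lambda2\Bigr)G(y_l,y_{l'})=0 .
\end{equation}
The left hand side is $(v\cdot\nabla_{y_l}+\frac\lambda2t_l\partial_{t_l})\Phi_P(y,t)$. Hence $(y,t)$ is a critical point of $\Phi_P$. In all cases $P$ is resonant.

\section{Proof of Theorem \ref{Main} in the resonant case}\label{SecRes}

We use a Lyapunov--Schmidt reduction. No rate is needed for the remainder, because Sections \ref{SecPt} and \ref{SecTr} apply directly to the reduced problem.

Let $(P_s)$ be a smooth family in $\cP^+$, with $s$ in a closed Euclidean ball. Let $u_0$ be either zero or, when $n=8$, a positive function such that $P_su_0=u_0^3$ and $P_s-3u_0^2$ is invertible for all $s$. If $n\ge6$, we let $N=1$, $t_1=1$, and let $y=y_1$ vary in $M$. If $n=5$, we fix distinct points $y_1,\dots,y_N$ and positive numbers $t_1,\dots,t_N$.

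For $\mu>0$ small let $\mu_l=t_l^2\mu$. Let $Z_0=z\cdot\nabla U+mU$ and $Z_j=\partial_jU$ for $1\le j\le n$. In normal coordinates at $y_l$ we define
\begin{align*}
V_l&=\chi(|z|/\delta_0)J_{y_l}(z)^{-m/n}\mu_l^{-m}U(z/\mu_l),\\
\psi_{lj}&=\chi(|z|/\mu_l)J_{y_l}(z)^{m/n-1}\mu_l^{-m-4}Z_j(z/\mu_l).
\end{align*}
We set $V=u_0+\sum_lV_l$, and look for $u=V+\phi$ and real numbers $c_{lj}$ such that
\begin{equation}\label{LS}
P_su=u_+^p+\sum_{l,j}c_{lj}\psi_{lj},\qquad\int_M\psi_{lj}\phi=0\ \hbox{ for all }l,j .
\end{equation}
To such a solution we attach the linear forms
$$\Gamma_l^\mu(v,\lambda)=\frac{2}{\theta(\mu)}\sum_jc_{lj}\int_M\psi_{lj}T_Yu,\qquad Y=Y_{y_l,v,\lambda}.$$

\begin{lem}\label{Red}
For $\mu$ small, \eqref{LS} has a unique small solution $(\phi,c)$. It is $C^1$ in $(s,y,\mu)$, and $\|\phi\|_{H^2}+|c|\to0$ uniformly as $\mu\to0$. If all the $\Gamma_l^\mu$ vanish, then $u$ is a positive solution of $P_su=u^p$. Moreover, uniformly as $\mu\to0$,
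\begin{equation}\label{Gamma}
\Gamma_l^\mu(v,\lambda)\to
\begin{cases}
\kappa\bigl(dw_s(v)+2\lambda w_s(y)\bigr)&\hbox{if }n\ge6,\\
I^2\bigl(v\cdot\nabla_{y_l}+\frac\lambda2t_l\partial_{t_l}\bigr)\Phi_{P_s}(y,t)&\hbox{if }n=5,
\end{cases}
\end{equation}
where $w_s=W_{P_s}+\sqrt{15/8}\,u_0$.
\end{lem}

\begin{proof}
Consider the linear problem $P_s\phi-pV^{p-1}\phi=h+\sum c_{lj}\psi_{lj}$, with the constraints in \eqref{LS}. We claim that $\|\phi\|_{H^2}+|c|\lesssim\|h\|_{H^{-2}}$ for $\mu$ small. If not, there is a sequence with $\mu\to0$, $h\to0$ and $\|\phi\|_{H^2}+|c|=1$. The weak limit of $\phi$ is zero, since $P_s-pu_0^{p-1}$ is invertible. The weak limit $\hat\phi$ of its rescaling at $(y_l,\mu_l)$ solves
$$\Delta^2\hat\phi-pU^{p-1}\hat\phi=\sum_j(\lim c_{lj})\chi(|z|)Z_j .$$
The kernel of the operator on the left in $\dot H^2(\R^n)$ is spanned by the $Z_j$, see \cite{LW,BWW}, and the matrix $(\int\chi Z_iZ_j)$ is invertible. Testing with the $Z_i$ gives $c\to0$, and the constraints then give $\hat\phi=0$. Hence $\int V^{p-1}\phi^2\to0$, and $\phi\to0$ in $H^2$ by coercivity. This contradiction proves the claim.

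By the Fredholm alternative the linear problem is uniformly invertible. Since $P_sV-V^p\to0$ in $H^{-2}$, the contraction principle and the implicit function theorem give the first assertions. By the regularity theory for critical equations, see \cite{Maz1}, $u\in C^4(M)$.

When $(v,\lambda)$ runs through $(0,1)$ and the pairs $(\mu_le_i,0)$, the matrix $(\int\psi_{lj}T_Yu)$ converges to $(\int\chi Z_iZ_j)$. So the vanishing of the $\Gamma_l^\mu$ implies $c=0$, and then $u=G(u_+^p)>0$.

It suffices to prove \eqref{Gamma} along sequences of parameters with $\mu\to0$. Proposition \ref{Pt} applies with $u_\infty=u_0$, so $F=P_su$ has an admissible splitting. We apply Lemma \ref{Cluster} at $y_l$, where the cluster consists of one bubble. By \eqref{Poh}, $\cK_X(F,F)=\theta(\mu)\Gamma_l^\mu(v,\lambda)$. Now \eqref{Gamma} follows from \eqref{ClusterEq} and \eqref{TraceEq}, the limit for $n=5$ being $I^2$ times the left hand side of \eqref{Five}.
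\end{proof}

The functions $u$ of Lemma \ref{Red} satisfy $\max u\to+\infty$ and $\int u_+^{\crit}\to\int u_0^{\crit}+N\int_{\R^n}U^{\crit}$. Let $P\in\cP^+$ be resonant. It is enough to find a family with $P_0=P$ for which the right hand side of \eqref{Gamma}, viewed as a map from the parameters $s$ to $\R^{(n+1)N}$, vanishes at $s=0$ and is a local diffeomorphism there. Indeed, the Brouwer degree then provides zeros $s_\mu\to0$ of $(\Gamma_l^\mu)_l$, and \eqref{Eq} is unstable.

\medskip(1) {\it The case $n\ge6$.} Let $y$ be a point where $W+\sqrt{15/8}\,u_0$ and its differential vanish, with $u_0\equiv0$ if $n\ne8$. Since $P\in\cP^+$, either $u_0\equiv0$ or $u_0>0$. For $\eta\in C^\infty(M)$ we set
$$L_\eta\phi=-\dv_g(\eta\nabla\phi)+u_0^{-1}\dv_g(\eta\nabla u_0)\,\phi,$$
the last term being omitted if $u_0\equiv0$. Then $L_\eta u_0=0$ and $W_{P+L_\eta}=W_P-\eta$. If $P-pu_0^{p-1}$ is invertible, we take $P_s=P+\sum_{j=0}^ns_jL_{\eta_j}$, where the $1$-jets of $\eta_0,\dots,\eta_n$ at $y$ form a basis. This family has the required property.

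Otherwise $n=8$ and $u_0>0$. Choose $\eta\ge0$ vanishing exactly at $y$. The quadratic form of $L_\eta$ is $\int\eta u_0^2|\nabla(\phi/u_0)|^2$. It is positive definite on the kernel of $P-3u_0^2$, since this kernel does not contain $u_0$. So $P+\epsilon L_\eta-3u_0^2$ is invertible for small $\epsilon>0$. The operator $P+\epsilon L_\eta$ is resonant with the same $u_0$ and $y$, and the preceding case applies to it. The energy of the solutions obtained is bounded independently of $\epsilon$. A diagonal argument concludes.

\medskip(2) {\it The case $n=5$.} Let $(y,t)$ be a critical point of $\Phi_P$, and $H=\sum_lt_lG(y_l,\cdot)$. The derivative of $\Phi_P$ in the direction of a potential $\eta$ is $-\int\eta H^2$. If $\eta$ vanishes near the $y_l$, the derivative of $\nabla_{(y,t)}\Phi_P$ in this direction is therefore $-2\int\eta H\nabla_{(y,t)}H$. The $6N$ components of $H\nabla_{(y,t)}H$ are linearly independent on $M\setminus\{y_1,\dots,y_N\}$, because $H>0$ and the functions $G(y_l,\cdot)$, $\nabla_{y_l}G(y_l,\cdot)$ have independent singularities. Let $\eta_1,\dots,\eta_{6N}$ be test functions dual to these components. The family $P_s=P+\sum s_j\eta_j$ has the required property. This completes the proof of Theorem \ref{Main}.

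\section{Proof of Theorem \ref{ConstThm}}\label{SecConst}

(1) {\it Proof of (i).} For $n\ge6$ we apply Theorem \ref{Main} and Sard's theorem. Let $n=5$, fix $b$ and $N$, and regard $\Phi_P$ as a smooth function $\Phi(y,t,c)$. We have $\partial_c\Phi=-\int H^2<0$, with $H$ as above, so $\{\Phi=0\}$ is a smooth hypersurface. By homogeneity in $t$, it contains every point where $\nabla_{(y,t)}\Phi=0$. These points are exactly the critical points of the function $c$ on the hypersurface. By Sard's theorem, applied for each $N$, the resonant values of $c$ form a null set.

\medskip(2) {\it Nondegenerate critical points.} We apply Lemma \ref{Red} to $P_s=P+s\Delta_g$, $|s|\le s_0$. We take $u_0\equiv0$ in (ii), and $u_0\equiv\sqrt c$ in (iii), where $P-3u_0^2=\Delta_g^2+b\Delta_g-2c$. In both cases $w_s=w-s$, with $w=\tau_g-\tau_g(x_0)$. The map $(y,s)\mapsto(dw(y),w(y)-s)$ vanishes at $(x_0,0)$ and is a local diffeomorphism there. We conclude by the Brouwer degree as before.

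\medskip(3) {\it Global extrema.} We keep the same family, with $u_0\equiv0$. For $u$ as in Lemma \ref{Red}, let
$$\cJ(y,\mu,s)=\frac12\int_MuP_su-\frac{1}{\crit}\int_Mu_+^{\crit}.$$
Let $\partial=v\cdot\nabla_y+\lambda\mu\partial_\mu$, the frame at $y$ being transported in parallel, and let $Y=Y_{y,v,\lambda}$. The powers of $J_y$ in $V$ and $\psi_{1j}$ were chosen so that, near $y$, these functions are transported by the maps \eqref{Flow} as densities of weights $m/n$ and $1-m/n$. Thus $\partial V=-T_YV$ near $y$, and $\int(\partial\psi_{1j})\phi=\int\psi_{1j}T_Y\phi$. Differentiating the constraints in \eqref{LS}, we find $\int\psi_{1j}\partial u=-\int\psi_{1j}T_Yu$ and $\int\psi_{1j}\partial_su=0$. Hence, using Proposition \ref{Trace} with $f=P_su$,
\begin{equation}\label{DerJ}
\partial\cJ=-\frac12\theta(\mu)\Gamma_1^\mu(v,\lambda),\qquad\partial_s\cJ=\frac12\int_M|\nabla u|^2=\frac\kappa2\theta(\mu)(1+o(1)).
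\end{equation}
As $\mu\to0$, $\cJ$ tends to a constant $\cJ_0$. Integrating in $\mu$ and using \eqref{Gamma} gives $\cJ-\cJ_0=\frac\kappa2\theta(\mu)(s-w+o(1))$.

For $\epsilon>0$ small and $r\in[\frac12,2]$, define $\mu$ by $\frac\kappa2\theta(\mu)=\epsilon r$. By \eqref{Gamma} and \eqref{DerJ}, as $\epsilon\to0$,
$$\Psi_\epsilon(y,r,s):=\frac{\cJ-\cJ_0}{\epsilon}-s\ \longrightarrow\ \Psi(y,r,s):=(r-1)(s-w(y))-w(y)$$
in $C^1(M\times[\frac12,2]\times[-s_0,s_0])$. Using a fixed cutoff, we construct functions $\tilde\Psi_\epsilon$ on $M\times\R^2$ which equal $\Psi_\epsilon$ near $M\times\{(1,0)\}$, equal $\Psi$ outside a fixed compact set, and converge to $\Psi$ in $C^1$.

In the variables defined by $r-1=a_1+a_2$ and $s-w=a_1-a_2$, we have $\Psi=a_1^2-a_2^2-w(y)$. So $\tilde\Psi_\epsilon$ satisfies the Palais--Smale condition. If $x_0$ is a maximum point, then $\Psi\ge0$ on $\{a_2=0\}$, and $\Psi=-a_2^2$ on the line $\{y=x_0,\ a_1=0\}$. The mountain pass theorem then gives a critical point of $\tilde\Psi_\epsilon$ at a level tending to $0$. If $x_0$ is a minimum point, we argue with $-\tilde\Psi_\epsilon$ and exchange $a_1$ and $a_2$.

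These critical points accumulate at critical points of $\Psi$ of level $0$, where $r=1$ and $s=w=0$. For small $\epsilon$ they are therefore critical points of $\Psi_\epsilon$, and $\Gamma_1^\mu=0$ there by \eqref{DerJ}. Lemma \ref{Red} gives the required solutions, with $b_\alpha=b+s\to b$. Theorem \ref{ConstThm} is proved.

\section{Proof of Theorem \ref{Bound}}\label{SecBound}

Suppose that $u=u_\alpha$ tends to infinity along points converging to $x_0$, where $W(x_0)>0$. Integrating \eqref{Pert} gives $\int u^p\lesssim\int u$, and so $\int u^p\lesssim1$. By \eqref{GreenBounds},
\begin{equation}\label{Super}
\Delta_g(Gf)\ge-C\quad\hbox{whenever }0\le f\le u^p .
\end{equation}
We will use the standard interior estimate: if $r$ is small and $(P_\alpha-q)h=f$ in $B_x(r)$, with $|q|\lesssim r^{-4}$, then
\begin{equation}\label{Interior}
\sup_{B_x(r/2)}\bigl(|h|+r|\nabla h|\bigr)\lesssim r^{-n}\int_{B_x(r)}|h|+r^4\sup_{B_x(r)}|f| .
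\end{equation}

\medskip(1) {\it Choice of a bubble.} Start from the given points. As long as $B_x(u(x)^{-1/(4m)})$ contains a point where $u>2u(x)$, replace $x$ by that point. The process stops, and the total displacement tends to zero. At the final points, the rescalings of $u$ converge in $C^4_{loc}$ to a nontrivial nonnegative solution of $\Delta^2U=U^p$. This limit is superharmonic by \eqref{Super}, hence positive, hence a bubble by \cite{Lin}. After recentering, we obtain $x\to x_0$ and $\mu\to0$ such that
\begin{equation}\label{Max}
\mu^mu(\exp_x(\mu\,\cdot))\to U\ \hbox{ in }C^4_{loc}(\R^n),\qquad u\lesssim\mu^{-m}\ \hbox{ in }B_x(2\sqrt\mu).
\end{equation}
Let $r$ be the largest radius in $(0,\sqrt\mu]$ such that $u\le2U_{x,\mu}$ in $B_x(r)$. Then $r/\mu\to+\infty$. We set
$$f_1=u^p{\bf 1}_{B_x(r)},\qquad f_2=u^p-f_1,\qquad h=Gf_2=u-Gf_1 .$$
The sequence $f_1$ concentrates at $(x,\mu)$, and $|Gf_1|\lesssim U_{x,\mu}$.

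\medskip(2) {\it Estimates on $h$.} Let $e=\mu$ if $n=5,6$, and $e=\mu^{(n-4)/(n-2)}$ if $n\ge7$. In all cases $r^2\le e$ and $\mu^me=o(\theta(\mu))$. We claim that
\begin{equation}\label{Lower}
h\ge-Ce\quad\hbox{in }M .
\end{equation}
If $n=5,6$, then $G>0$ and $h\ge0$. Let $n\ge7$. Since $u\ge0$, outside $B_x(\sqrt e)$ we have $h\ge-C\mu^me^{-m}=-Ce$. By \eqref{Super}, $h-C'd(x,\cdot)^2$ is superharmonic in $B_x(\delta_0)$ for $C'$ large. The minimum principle in $B_x(\sqrt e)$ gives \eqref{Lower}.

Let $\Lambda=|h(x)|+e$. For $C''$ large, $h-C'd(x,\cdot)^2+C''e$ is nonnegative and superharmonic in $B_x(8r)$. We apply to it the weak Harnack inequality \cite[Theorem 8.18]{GT}. Since $P_\alpha h=0$ in $B_x(r)$, we may then use \eqref{Interior}. This gives
\begin{equation}\label{Harnack}
r^{-n}\int_{B_x(4r)}|h|\lesssim\Lambda,\qquad|h|+r|\nabla h|\lesssim\Lambda\ \hbox{ in }B_x(r/2).
\end{equation}

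\medskip(3) {\it The Pohozaev identity.} Let $X=\chi(4d(x,\cdot)/r)Y_{x,0,1}$. It is bounded in $C^1$ and vanishes outside $B_x(r/2)$. So \eqref{Poh} reads
$$\cK_X(f_1,f_1)+2\int f_1T_Xh=0 .$$
By Proposition \ref{Trace} and \eqref{Loc},
$$\cK_X(f_1,f_1)=\bigl(\sigma\kappa W(x_0)+o(1)\bigr)\theta(\mu)+O\bigl((\mu/r)^n\bigr).$$
By \eqref{Harnack}, $T_Xh=mh(x)+O(\Lambda\,d(x,\cdot)/r)$, and so $\int f_1T_Xh=mI\mu^mh(x)+o(\mu^m\Lambda)$. By \eqref{Lower}, $h(x)\ge\Lambda-Ce$. Since $W(x_0)>0$ and $\mu^me=o(\theta(\mu))$, we obtain
\begin{equation}\label{Key}
\theta(\mu)+\mu^m\Lambda\lesssim(\mu/r)^n .
\end{equation}
As $\mu^{n/2}=o(\theta(\mu))$, this forces $r<\sqrt\mu$. By the definition of $r$, there is then a point $y$ with $d(x,y)=r$ and
$$u(y)=2\beta,\qquad\beta:=U_{x,\mu}(y)=(\gamma I+o(1))\mu^mr^{4-n}.$$
By \eqref{Key}, $\Lambda\lesssim(\mu/r)^4\beta=o(\beta)$. Note also that $r^4\beta^p=o(\beta)$.

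\medskip(4) {\it The contradiction.} Testing $P_\alpha h=f_2$ with $\chi(d(x,\cdot)/2r)$ and using \eqref{Harnack}, we get
$$\int_{B_x(2r)}f_2\lesssim r^{n-4}\Lambda=o(\mu^m).$$
With the upper bound in \eqref{Max}, and $u\le2U_{x,\mu}$ in $B_x(r)$, this implies $\int_{B_y(r/2)}u^{\crit}\to0$. Therefore $(r/2-d(y,\cdot))^mu$ is bounded in $B_y(r/2)$. Otherwise, rescaling at its maximum point would produce a nontrivial limit with zero $L^{\crit}$-norm.

Thus $u^{p-1}\lesssim r^{-4}$ in $B_y(r/4)$. The average of $u=Gf_1+h$ over this ball is $O(\beta)$. So \eqref{Interior}, with $q=u^{p-1}$, gives $u\lesssim\beta$ in $B_y(r/8)$. Applying \eqref{Interior} to $h$ in $B_y(r/8)$, we find
$$|h(y)|\lesssim\Lambda+r^4\beta^p=o(\beta).$$

Finally, fix a small $\delta>0$. By Lemma \ref{Green}, the ball $B_x(\delta r)$ contributes $(1+O(\delta)+o(1))\beta$ to $Gf_1(y)$. Its complement contributes $O_\delta(r^4\beta^p)=o(\beta)$. Hence $u(y)=Gf_1(y)+h(y)=(1+o(1))\beta$, which contradicts $u(y)=2\beta$.

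This proves the local bound. When $W>0$ in $M$, compactness in $C^4$ follows by elliptic theory, and Theorem \ref{Bound} is proved.

\end{document}
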